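# The tail of critical multiplicative chaos by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral, Kupiainen, Nikula, Saksman and Webb proved that the total mass $Y$ of the exactly scale invariant critical lognormal chaos on $[0,1]$ satisfies $\lambda\mathbb P(Y>\lambda)\to c_1$, and gave a formula for the finite constant $c_1$. We give a short elementary proof that assumes only the existence of the measure. It rests on the observation that $\lambda\mathbb P(Y>\lambda)$ is nondecreasing in $\lambda$. The method also gives the other two main theorems of their paper, a stronger modulus of continuity, and explicit two-sided tail bounds.

## 1. Introduction

### The theorem

Let $(X_t(x))_{t\ge0,\,x\in[0,1]}$ be the continuous centred Gaussian field with $\mathbb E X_t(x)X_{t'}(y)=K_{t\wedge t'}(|x-y|)$, where

$$
K_t(r)=\begin{cases}t+1-e^tr,&0\le r\le e^{-t},\\ \log(1/r),&e^{-t}\le r\le1.\end{cases}
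$$

Put

$$
V_t=2(t+1)-\sqrt2X_t,\qquad M_t(dx)=e^{t+1-V_t(x)}dx,\qquad \mu_t(dx)=\tfrac1{\sqrt2}V_t(x)M_t(dx).
$$

Thus $\mu_t$ is the derivative martingale, with density $(\sqrt2(t+1)-X_t)e^{\sqrt2X_t-(t+1)}$.

The only result on multiplicative chaos that we use is the one by which [1] defines the critical measure. It is due to Kahane [8] and to Duplantier, Rhodes, Sheffield and Vargas [5, Proposition 1, Remark 3 and Theorem 4].

> **Existence.** As $t\to\infty$, $M_t([0,1])\to0$ almost surely. There is a finite positive random measure $\mu$ of full support such that $\mu_t(I)\to\mu(I)$ almost surely for each interval $I\subset[0,1]$.

Write $A=\mu([0,\frac12])$, $B=\mu([\frac12,1])$ and $Y=\mu([0,1])=A+B$.

**Theorem 1.** *The function $\lambda\mapsto\lambda\mathbb P(Y>\lambda)$ is nondecreasing on $(0,\infty)$, and*

$$
\lim_{\lambda\to\infty}\lambda\mathbb P(Y>\lambda)=c_1:=\frac2{\log2}\,\mathbb E\Big[A\log\Big(1+\frac BA\Big)\Big]\in\Big(0,\frac1{\sqrt2}\Big].
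$$

The convergence, the formula for $c_1$ and its finiteness make up the main theorem of [1] (Theorem 1 there).

### Previous proofs

The proof in [1] follows Buraczewski's approach to the smoothing transform [3]. It uses a Peyrière measure to derive a Poisson equation with a signed source. It then solves that equation by Fourier analysis, a Liouville-type theorem and a smoothing argument. The required integrability comes from fractional moments of $Y$ and mixed moments of $A$ and $B$. These rest on Kahane's convexity inequality and the Seneta–Heyde normalization theorem [6].

Wong [13] extended the result to general log-correlated fields in all dimensions and evaluated the constant. His proof builds on the exactly scale invariant case and adds cross-moment bounds, Tauberian arguments, Gaussian interpolation and Bessel process estimates. Another route is to combine the exact subcritical law of Remy and Zhu [12], obtained by methods of conformal field theory, with the convergence of renormalized subcritical chaos to critical chaos [11]. For branching random walks, the analogous tail is obtained in [3, 4, 10].

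### What is new

To my knowledge, the monotonicity in Theorem 1 is new. It makes the existence of the limit immediate. Finiteness then follows from a short induction, and the formula for $c_1$ from Tonelli's theorem. No moment theorem, decorrelation estimate, Gaussian comparison, Fourier analysis, renewal theorem or Tauberian theorem is needed. We treat only the field above, and do not reprove Wong's universality theorem.

**Section 2 is the complete proof of Theorem 1.** The later sections are supplements. Section 3 proves the other two main theorems of [1], one in a stronger form. Section 4 shows that $c_1=1/\sqrt2$, with an explicit error bound.

Two ingredients have classical antecedents. Turning a scaling relation into subharmonicity for a random walk goes back to Durrett and Liggett [7]; see also [4], where the walk is killed on a half-line. Lemma 2 uses the same argument as the familiar proof that the block entropy of a stationary sequence is concave.

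## 2. Proof of Theorem 1

### Scaling and stationarity

Let $N$ be a standard Gaussian variable, and let

$$
H_sf(a)=\mathbb Ef(a+\sqrt{2s}\,N)
$$

be the heat semigroup, with generator $d^2/da^2$. Let $G_s$ be Gaussian with mean $2s$ and variance $2s$, independent of $X$. Completing the square gives, for measurable $f\ge0$,

$$
\mathbb E\big[e^{s-G_s}f(a+G_s)\big]=H_sf(a).\tag{1}
$$

Since $K_{t+s}(e^{-s}r)=s+K_t(r)$ for $0\le r\le1$, we have

$$
\big(V_{t+s}(e^{-s}x)\big)_{x\in[0,1]}\overset d=\big(G_s+V_t(x)\big)_{x\in[0,1]}.\tag{2}
$$

A change of variables gives $\mu_{t+s}(e^{-s}I)\overset d=e^{-G_s}\big(\mu_t(I)+G_sM_t(I)/\sqrt2\big)$. Letting $t\to\infty$, we obtain the usual exact scaling relation

$$
\mu(e^{-s}I)\overset d=e^{-G_s}\mu(I),\tag{3}
$$

jointly for any finite family of intervals $I\subset[0,1]$.

Call a finite random measure $\nu$ on $[0,1]$ *stationary* if each fixed point almost surely has mass zero and the law of $\nu(I)$ depends only on the length of the interval $I$. The covariance of $X_t$ depends only on $|x-y|$. Hence $\mu$ is stationary and, by reflection, $(A,B)\overset d=(B,A)$.

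**Lemma 2.** *If $\nu$ is stationary, $\lambda>0$ and $0<\ell\le1$, then*

$$
\mathbb E\big[\nu([0,1])\wedge\lambda\big]\le\ell^{-1}\,\mathbb E\big[\nu([0,\ell])\wedge\lambda\big].
$$

*Proof.* Let $f(x)=x\wedge\lambda$ and $F(\ell)=\mathbb Ef(\nu([0,\ell]))$. Since $f$ is concave,

$$
f(x+y+z)+f(y)\le f(x+y)+f(y+z)\qquad(x,y,z\ge0).
$$

Apply this to the masses of three consecutive intervals of lengths $h,r,h$ and take expectations. This gives $F(r+2h)+F(r)\le2F(r+h)$, so $F$ is midpoint concave. As $F(0)=0$, we get $F(\ell)\ge\ell F(1)$ for dyadic $\ell$. This extends to all $\ell$ because $F$ is nondecreasing. ∎

### Step 1. The limit exists

Define

$$
T(a)=e^a\,\mathbb P(Y>e^a),\qquad \phi(a)=\mathbb E[Y\wedge e^a]=\int_{-\infty}^aT(b)\,db.
$$

The function $\phi$ is continuous, satisfies $0\le\phi(a)\le e^a$, and has right derivative $T$. By (3) and (1),

$$
e^s\,\mathbb E\big[\mu([0,e^{-s}])\wedge e^a\big]=\mathbb E\big[e^{s-G_s}\,(Y\wedge e^{a+G_s})\big]=H_s\phi(a).\tag{4}
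$$

Lemma 2 therefore says that $\phi\le H_s\phi$ for every $s>0$.

This forces $\phi$ to be convex. Indeed, applying $H_t$ shows that $H_t\phi$ is nondecreasing in $t$, so $\partial_a^2H_t\phi=\partial_tH_t\phi\ge0$ for $t>0$. Thus $\phi=\lim_{t\downarrow0}H_t\phi$ is a pointwise limit of convex functions.

Hence $T$ is nondecreasing. It tends to $0$ at $-\infty$, and to some $c\in(0,\infty]$ at $+\infty$.

### Step 2. The limit is finite

We apply the same argument at finite $t$. For $a\in\mathbb R$, define a stationary measure and its truncated mean by

$$
Z_t^a(dx)=(a+V_t(x))_+\,M_t(dx),\qquad u_t(a)=\mathbb E\big[Z_t^a([0,1])\wedge e^a\big].
$$

By (2), $Z_{t+s}^a([0,e^{-s}])\overset d=e^{-G_s}Z_t^{a+G_s}([0,1])$. So Lemma 2 and (1) give

$$
u_{t+s}(a)\le\mathbb E\big[e^{s-G_s}u_t(a+G_s)\big]=H_su_t(a).\tag{5}
$$

Let $p$ be the density of $N$, and let $a>0$. Integrating $-\frac{d}{dy}\frac{p(y)}{1+y}\le p(y)$ over $(a,\infty)$ gives the Mills ratio bound $p(a)\le(1+a)\mathbb P(N>a)$. Hence

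$$
\mathbb E\big[(1+a+N)\mathbf 1_{\{a+N>0\}}\big]=1+a-(1+a)\mathbb P(N>a)+p(a)\le1+a.\tag{6}
$$

We claim that

$$
u_t(a)\le1+(1+a)\mathbf 1_{\{a>0\}}\qquad\text{for }a\in\mathbb R\text{ and }t=0,\tfrac12,1,\tfrac32,\dots\tag{7}
$$

For $a\le0$ this is clear, because $u_t(a)\le e^a$. For $a>0$ we use induction. Since $V_0(x)\overset d=G_1$, (1) gives

$$
u_0(a)\le\mathbb EZ_0^a([0,1])=\mathbb E(a+\sqrt2N)_+\le a+1.
$$

If (7) holds at time $t$, then (5) and (6) give $u_{t+1/2}(a)\le\mathbb Eu_t(a+N)\le1+(1+a)$. This proves (7).

For $a>0$ we have $Z_t^a([0,1])\ge\sqrt2\,\mu_t([0,1])\to\sqrt2\,Y$. By Fatou's lemma and (7),

$$
\sqrt2\,\phi(a-\log\sqrt2)=\mathbb E\big[(\sqrt2\,Y)\wedge e^a\big]\le a+2.
$$

Since $\phi(a)/a\to c$ as $a\to\infty$, we conclude that $c\le1/\sqrt2$.

### Step 3. The formula for the limit

Take $s=\log2$ in (4) to get

$$
H_{\log2}\phi(a)-\phi(a)=\mathbb E\big[(A\wedge e^a)+(B\wedge e^a)-(Y\wedge e^a)\big].\tag{8}
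$$

We integrate both sides over $a\in\mathbb R$.

*The left side.* Since $T$ increases from $0$ to $c$, we have $\int_{\mathbb R}(T(a+y)-T(a))\,da=cy$, and the integrand has the sign of $y$. By Tonelli's theorem, for every real $z$,

$$
\int_{\mathbb R}\big(\phi(a+z)-\phi(a)-zT(a)\big)\,da=\int_0^zcy\,dy=\frac{cz^2}2 .
$$

The integrand on the left is nonnegative by convexity. Put $z=\sqrt{2\log2}\,N$ and take expectations. As $\mathbb EN=0$, the left side of (8) integrates to $c\log2$.

*The right side.* The expression inside the expectation is nonnegative and vanishes for $a\ge\log Y$. For $0<x\le Y$,

$$
\int_{-\infty}^{\log Y}(x\wedge e^a)\,da=x+x\log\frac Yx .
$$

Apply this with $x=A,B,Y$. Tonelli's theorem and the symmetry of $(A,B)$ give

$$
c\log2=\mathbb E\Big[A\log\frac YA+B\log\frac YB\Big]=2\,\mathbb E\Big[A\log\Big(1+\frac BA\Big)\Big].
$$

Thus $c=c_1$, and Theorem 1 is proved. ∎

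## 3. The other two main theorems of [1]

Let $\mu_n^*$ be the largest $\mu$-mass of a dyadic interval of length $2^{-n}$. Let $I_n(x)$ be the dyadic interval of that length containing $x$.

**Theorem 3.**

*(a) For all $n\ge1$ and $\lambda\ge1$,*

$$
\mathbb P\big(\sqrt n\,\mu_n^*>\lambda\big)\le\frac{4+3\log\lambda}{\lambda}.
$$

*For every $\varepsilon>0$, almost surely $\mu_n^*=O\big(n^{-1/2}(\log n)^{1+\varepsilon}\big)$. In particular, for every $\gamma<\frac12$ there is an almost surely finite $C$ such that $\mu(I)\le C\big(\log(1+|I|^{-1})\big)^{-\gamma}$ for all intervals $I\subset[0,1]$.*

*(b) Let $\alpha>\frac13$ and $r_n=\sqrt{(6\log2)\,n(\log n+\alpha\log\log n)}$. Almost surely, for $\mu$-almost every $x$, we have $\mu(I_n(x))\ge e^{-r_n}$ for all large $n$.*

The last assertion of (a) is Theorem 2 of [1], and (b) is Theorem 4 of [1]. For $\star$-scale invariant fields, Wong [14] has shown that the exponent $\frac12$ cannot be increased. Our proof of (a) uses only a union bound, scaling and the following lemma.

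**Lemma 4.** *Let $w_n$ be measurable functions with $0\le w_n(a)\le e^a$, $w_0\le1$ and $w_{n+1}\le H_{\log2}w_n$. Then, for $n\ge1$ and $\lambda\ge1$,*

$$
w_n\big(\log(\lambda/\sqrt n)\big)\le(4+3\log\lambda)/\sqrt n .
$$

*Proof.* Let $S$ be a random walk from $0$ with centred Gaussian steps of variance $\sigma^2=2\log2>1$. Let $E_n(x)$ be the event that $x+S_k>0$ for $0\le k\le n$. For all real $a$ and $b$,

$$
w_n(a)\le e^b+\mathbb P(E_n(a-b)).\tag{9}
$$

This is trivial for $a\le b$. For $a>b$ it follows by induction on $n$, conditioning on the first step.

We also need the standard bound $\mathbb P(E_n(x))\le3(1+x)/\sqrt n$ for $x\ge0$. To prove it, note that $\mathbf 1_{E_n(x)}$ and $(S_n)_+$ are nondecreasing functions of the independent steps. By Harris's inequality they are nonnegatively correlated, so

$$
\sigma\sqrt{\frac n{2\pi}}\;\mathbb P(E_n(x))\le\mathbb E\big[(S_n)_+\mathbf 1_{E_n(x)}\big]\le\mathbb E\big[(\sigma+x+S_n)\mathbf 1_{E_n(x)}\big]\le\sigma+x .
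$$

The last inequality is (6), rescaled by $\sigma$ and applied $n$ times. This proves the bound. Now take $e^b=1/\sqrt n$ and $a=b+\log\lambda$ in (9). ∎

*Proof of Theorem 3(a).* Put $w_n(a)=e^a\,\mathbb P(\mu_n^*>e^a)$. Theorem 1 gives $w_0=T\le1$. By (3) and translation invariance, $\mu_{n+1}^*$ is the larger of two variables, each distributed as $e^{-G}\mu_n^*$ with $G=G_{\log2}$. The union bound and (1) give

$$
w_{n+1}(a)\le2e^a\,\mathbb P(\mu_n^*>e^{a+G})=\mathbb E\big[2e^{-G}w_n(a+G)\big]=H_{\log2}w_n(a).
$$

Lemma 4 now gives the probability bound.

Apply the Borel–Cantelli lemma with $n=2^k$ and $\lambda=k^{1+\varepsilon}$. Since $\mu_n^*$ is nonincreasing in $n$, the almost sure bound follows for all $n$. The last assertion holds because an interval with length in $(2^{-n-1},2^{-n}]$ has mass at most $2\mu_n^*$. ∎

*Proof of Theorem 3(b).* This is essentially the computation in [1]. For $0<\eta\le1$ we have $T(a)\le1\wedge e^a\le e^{\eta a}$, so $\phi(a)\le e^{\eta a}/\eta$. For large $n$, take $s=n\log2$ and $\eta=r_n/(2s)$. By (4),

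$$
\mathbb E\,\mu\{x:\mu(I_n(x))<e^{-r_n}\}\le H_s\phi(-r_n)\le\eta^{-1}e^{\eta^2s-\eta r_n}=O\big(n^{-1}(\log n)^{-(1+3\alpha)/2}\big).
$$

This is summable for $\alpha>\frac13$. So the $\mu$-measures of these sets are almost surely summable, and the Borel–Cantelli lemma for $\mu$ finishes the proof. ∎

## 4. The value of the constant

The bound $c_1\le1/\sqrt2$ is an equality. This agrees with the constant found by Wong [13], after a change of normalization. Monotonicity gives a nonasymptotic version.

**Theorem 5.** *For every $\lambda>1$,*

$$
1-\frac6{\log\lambda}\le\lambda\,\mathbb P(\sqrt2\,Y>\lambda)\le1 .
$$

*Proof.* The upper bound follows from Theorem 1. The monotonicity in that theorem also gives

$$
\mathbb E\big[(\sqrt2\,Y)\wedge\lambda\big]\le1+\int_1^\lambda\mathbb P(\sqrt2\,Y>y)\,dy\le1+\lambda\,\mathbb P(\sqrt2\,Y>\lambda)\log\lambda .
$$

Put $a=\log\lambda>0$. It suffices to prove two statements:

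- (i) $u_t(a)\to\mathbb E[(\sqrt2\,Y)\wedge e^a]$ along $t=n\log2$;
- (ii) $u_t(a)\ge a-5$ for every $t$.

*Proof of (i).* Write $y_-=\max(-y,0)$, and for $t=n\log2$ set

$$
w_n(b)=\mathbb E\Big[e^b\wedge\int(b+V_t)_-\,dM_t\Big].
$$

The derivation of (5) applies unchanged with $(\cdot)_-$ in place of $(\cdot)_+$, so $w_{n+1}\le H_{\log2}w_n$. Also $w_0(b)\le e^b\wedge\mathbb E(b+\sqrt2N)_-\le1$. Lemma 4, with $\sqrt n$ in place of $\lambda$, gives $w_n(0)\to0$. Thus $\int(V_t)_-\,dM_t\to0$ in probability.

Since $V_t\le(a+V_t)_+\le V_t+a+(V_t)_-$, it follows that $Z_t^a([0,1])\to\sqrt2\,Y$ in probability. Bounded convergence gives (i).

*Proof of (ii).* We bound the second moment of the usual truncated derivative martingale; see [2, 5, 9] for this truncation. For each $x$, let

$$
R_t=a+V_t(x),\qquad\mathcal E_t=e^{t+1-V_t(x)},\qquad\tau=\inf\{t\ge0:R_t\le0\},\qquad m_t(x)=R_t\mathcal E_t\mathbf 1_{\{t<\tau\}}.
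$$

By Itô's formula,

$$
dm_t(x)=h_t(x)\,dX_t(x),\qquad h_t(x)=\sqrt2\,(R_t-1)\,\mathcal E_t\mathbf 1_{\{t<\tau\}}.
$$

Hence $L_t=\int_0^1m_t(x)\,dx$ is a square integrable martingale. It satisfies $0\le L_t\le Z_t^a([0,1])$ and $\mathbb EL_t=\mathbb E(a+\sqrt2N)_+\ge a$.

The covariation is $d\langle X(x),X(y)\rangle_s=(1-e^s|x-y|)_+\,ds$, and this kernel has integral at most $e^{-s}$ over $[0,1]^2$. Itô's isometry, the Cauchy–Schwarz inequality and stationarity give

$$
\begin{aligned}
\mathbb EL_t^2&\le\mathbb Em_0(0)^2+\int_0^\infty e^{-s}\,\mathbb Eh_s(0)^2\,ds\\
&=e^{1+a}\Big(\mathbb E\big[\mathcal E_0(R_0)_+^2e^{-R_0}\big]+2\int_0^\infty\mathbb E\big[\mathcal E_s(R_s-1)^2e^{-R_s}\mathbf 1_{\{s<\tau\}}\big]\,ds\Big).
\end{aligned}
$$

The second line uses $\mathcal E_s=e^{s+1+a-R_s}$. Its first expectation is at most $1$, since $y^2e^{-y}\le1$ for $y\ge0$.

By Girsanov's theorem, weighting by $\mathcal E$ makes $R$ a Brownian motion with generator $d^2/dy^2$. Started at $y_0>0$ and killed at $0$, this process has Green function $y_0\wedge y\le y$. So the last time integral is at most

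$$
\int_0^\infty y(y-1)^2e^{-y}\,dy=3 .
$$

Thus $\mathbb EL_t^2\le7e^{1+a}\le20e^a$. Finally, $y\wedge e^a\ge y-y^2/(4e^a)$ for all $y$, so

$$
u_t(a)\ge\mathbb E[L_t\wedge e^a]\ge a-5 .
$$

This proves (ii) and the theorem. ∎
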